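\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Ou}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\g}{\mathbf g}
\newcommand{\gb}{\overline g}
\newcommand{\Kb}{\overline K}
\newcommand{\Rg}{\mathcal R_{\mathbf g}}
\newcommand{\Cur}{\mathfrak C_g}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\A}{\mathbb A}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{Remark}[thm]{Remark}

\title{Moduli of non-smooth regular curves via Frobenius towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
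We classify the complete, geometrically integral, regular curves over fields of characteristic $p>0$ into irreducible families, for every $p$ and every genus. The discrete invariant is the sequence of genera of the normalized Frobenius pullbacks. We prove that the conditions of Tate and St\"ohr are the only constraints on this sequence. The regular curves with a given sequence are dense in a smooth, geometrically irreducible, locally closed substack of the stack of all curves. Its dimension is $g+2\gb-3$, where $g$ and $\gb$ are the arithmetic and the geometric genus. Its general member has only double points, of the form $y^2=x^{p^j}$ if $p$ is odd. Over a separably closed field we also prove a local-global principle: the completed local rings at the non-smooth points and the geometric genus can be prescribed independently. Finally, we list all possible degrees and differential degrees of a non-smooth point and of its Frobenius images. The last two results answer two questions of Hilario.
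\end{abstract}

\section{Introduction}

In characteristic zero, the general fibre of a morphism between smooth varieties is smooth. Zariski \cite{Z} discovered that this theorem of Bertini fails in characteristic $p>0$. The generic fibre is still regular, but it lives over an imperfect field $K$ and may acquire singularities over $\Kb$. For instance, if $p$ is odd, $q>1$ is a power of $p$ and $a\in K\setminus K^p$, then the curve $y^2=x^q-a$ is regular, while over $\Kb$ it has the cusp $y^2=x^q$. One of our conclusions is that, for odd $p$, every failure of Bertini's theorem by integral curves is a limit of failures with these singularities only.

Non-smooth regular curves are behind the quasi-elliptic surfaces of \cite{BM} and the counterexamples to Kodaira vanishing of \cite{Ra}, and their classification has been pursued since Tate's work on genus change. Let $C$ be a complete, geometrically integral, regular curve over $K$, let $C_i$ be the normalization of its $i$-th Frobenius pullback, and let $g_i$ be the arithmetic genus of $C_i$. The \emph{genus sequence} $\g=(g_0,g_1,\ldots)$ starts at the genus $g$ of $C$ and stabilizes at the geometric genus $\gb$ of $C\otimes\Kb$. By Tate \cite{T} and St\"ohr \cite{St1} (see \cite[Corollary 2.7]{HS1}), it satisfies
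\begin{equation}\label{TS}
p-1 \ \text{ divides }\ 2(g_i-g_{i+1}),\qquad g_i-g_{i+1}\geq p\,(g_{i+1}-g_{i+2})\qquad (i\geq 0).
\end{equation}
The known classifications fix a genus that is small, or small compared with $p$, and look for equations. They use Riemann--Roch spaces and the algorithm of Bedoya and St\"ohr \cite{BS} or, in the paper of Borelli, Moreira and Salom\~ao \cite{BMS}, descent from $K^{1/p}$ to $K$.

Our starting point is the question, raised in \cite{BMS}, of which singular curves come from regular ones. Regularity is destroyed by base change, so it does not define a moduli problem. We replace it by a consequence that survives every base change: the curve is built from a smooth one by extracting, locally, one $p$-th root at a time. We call such curves \emph{tower curves}. Their deformation theory is very simple, and they turn out to be limits of regular curves with the same genus sequence. The work has three goals.
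\begin{enumerate}
\item To determine which degrees and differential degrees occur at a non-smooth point.
\item To decide which collections of non-smooth points lie on a complete regular curve.
\item To find all irreducible families of regular curves, with their dimensions and their general members, in every genus and characteristic.
\end{enumerate}

Section \ref{s2} introduces tower curves over an arbitrary base and shows that they are recognized by their Jacobian ideals.

Section \ref{s3} deals with the first goal. To a point $P$ of $C$ one attaches the degrees of its images $P_i\in C_i$ and their differential degrees, in the sense of \cite{BMS}. These numbers determine the singularity degrees of all the $P_i$. Theorem \ref{local} gives the complete list of possibilities over any separably closed imperfect field.

In Section \ref{s4} we show that the tower curves with genus sequence $\g$ form a locally closed substack $\Rg$ of the stack of all curves, that $\Rg$ is smooth, and that it is irreducible. Irreducibility rests on an analogue of Morsification (Proposition \ref{morse}): inside $\Rg$, every singularity, of any embedding dimension, splits into planar singularities of the least possible differential degree.

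Section \ref{s5} settles the second goal over a separably closed field, where there is no obstruction at all. Any finite list of completed local rings of non-smooth points occurs on a complete regular curve, of any given geometric genus, that is smooth elsewhere (Corollary \ref{lg}). Hilario \cite{Hi} found the sharp bound, in terms of the singularity degree, for the number of Frobenius pullbacks that make a non-smooth point rational. In the introduction to that paper he expects the bound to remain sharp for curves with a single non-smooth point or with a fixed positive geometric genus, and he leaves open the case $[K:K^p]=p$. Corollary \ref{hil} shows that it remains sharp under all three restrictions at once.

The last section contains the classification. For every eventually constant sequence $\g$ of non-negative integers satisfying \eqref{TS}, Theorem \ref{main} states the following.
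\begin{itemize}
\item The stack $\Rg$ is smooth and geometrically irreducible, of dimension $g+2\gb-3$.
\item It contains all regular curves with genus sequence $\g$, over all fields. Those defined over any one separably closed imperfect field are already dense.
\item Its general member has only double points, whose number and type are read off from $\g$.
\end{itemize}
Thus \eqref{TS} is also sufficient. For odd $p$, the families of regular curves with given $g$ and $\gb$ correspond to the partitions of $2(g-\gb)$ into parts of the form $p^j-1$, each part standing for a cusp $y^2=x^{p^j}$ (Corollary \ref{components}). If $\gb$ is allowed to vary, the non-smooth regular curves of genus $g$ form a single irreducible locus, of codimension $p-1$ for odd $p$ and of codimension two for $p=2$ (Theorem \ref{onecusp}).

Explicit classifications are known for genus one \cite{Q,BM}, for genus two in characteristic two \cite{SS}, for the genera $(p-1)/2$ and $(p+1)/2$ \cite{Sti,St2,SV}, for geometrically rational quartics in characteristics three and two \cite{Sa,HS2}, and for geometrically elliptic quartics in characteristic three \cite{BMS}. Special regular curves of unbounded genus are constructed as twisted forms in \cite{HSc}. Moving cusps on surfaces are studied in \cite{Sh}, and \cite{Sc} uses Jacobian ideals and tangent sheaves to restrict the singularities of generic fibres. As far as we know, the families in arbitrary genus had not been determined. Unlike the classifications just cited, ours does not give projective normal forms. Nor does it describe the finer stratification by value semigroups; Example \ref{semigroups} shows that this stratification involves all numerical semigroups.

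Throughout the paper all schemes are defined over $\Fp$, the letter $k$ denotes an algebraically closed field, and
\[
r=1\ \text{ if $p$ is odd},\qquad r=2\ \text{ if $p=2$}.
\]

\section{Frobenius towers of curves}\label{s2}

A \emph{curve} over a scheme $S$ is a flat, separated $S$-scheme $C$ of finite presentation whose non-empty fibres are geometrically integral of dimension one. It is \emph{complete} if it is proper and surjective over $S$. The smooth locus $C^{\rm sm}$ is schematically dense in $C$ by \cite[11.10.10]{EGA}, so a function that vanishes on $C^{\rm sm}$ is zero. The \emph{Jacobian ideal} $J_C$ is the first Fitting ideal of $\Omega_{C/S}$. It commutes with base change and its zero set is $C\setminus C^{\rm sm}$.

\subsection{Frobenius quotients}

\begin{defn}
A \emph{Frobenius quotient} of $C$ is a finite morphism $\pi\colon C\to C'$ of curves over $S$ such that, locally on $C'$,
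\[
\pi_*\Ou_C=\Ou_{C'}[x]/(x^p-f)\qquad\text{with } f\in\Ou_{C'}.
\]
We call such an $x$ a \emph{coordinate} on $C$.
\end{defn}

The map $\pi$ is a homeomorphism, and we identify the two spaces. The notion is stable under base change, and
\begin{equation}\label{omega}
\Omega_{C/S}=\Ou_C\,dx\ \oplus\ \pi^*(\Omega_{C'/S}/\Ou_{C'}\,df).
\end{equation}
So $C$ is smooth exactly where $df$ generates $\Omega_{C'/S}$, and there $\Omega_{C/S}=\Ou_C\,dx$. Conversely, let $f$ be a function on a curve $C'$ such that $df$ is non-zero at the generic point of every fibre. Then $x^p=f$ defines a curve over $S$, because its geometric fibres are irreducible, Cohen--Macaulay and generically smooth.

\begin{lemm}\label{quot}
Let $C$ be a curve over $S$.
\begin{enumerate}[\rm(1)]
\item If $C\to C'$ is a Frobenius quotient, then $\Ou_{C'}$ consists of the functions $h$ with $dh=0$ on $C^{\rm sm}$. In particular, the Frobenius quotient is unique.
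\item Suppose that $S$ is Noetherian and that, locally on $C$, there are a function $x$ and an $S$-derivation $D$ of $\Ou_C$ such that $Dx$ is a unit. Then $C$ has a Frobenius quotient, and every such $x$ is a coordinate.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) On $C^{\rm sm}$ we have $dh=(\partial h/\partial x)\,dx$. This vanishes if and only if $\partial h/\partial x=0$ on $C$, that is, $h\in\Ou_{C'}$.

(2) We may assume $Dx=1$. Then $dx$ generates $\Omega_{C/S}$ on $C^{\rm sm}$. The derivation $D^p$ kills $x$, so it vanishes on $C^{\rm sm}$ and hence on $C$. By \cite[Theorem 27.3]{M} we get $\Ou_C=\bigoplus_{l<p}(\ker D)x^l$. As in (1), $\ker D$ consists of the functions with $dh=0$ on $C^{\rm sm}$, so the local kernels glue. They contain all $p$-th powers, hence commute with localization and define a scheme $C'$ on the space of $C$. As $C\to C'$ is finite and surjective, $C'$ is separated, and it is of finite type by the Artin--Tate lemma. Being locally a direct summand of $\Ou_C$, the sheaf $\Ou_{C'}$ is flat over $S$ and remains a subring after any base change. So $C'$ is a curve over $S$.
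\end{proof}

\begin{defn}
A curve $C$ over $S$ is a \emph{tower curve} if there is a chain of Frobenius quotients $C=C_0\to C_1\to\cdots\to C_n$ with $C_n$ smooth over $S$. We continue the chain by relative Frobenius morphisms, which are the Frobenius quotients of smooth curves. If $C$ is complete, its \emph{genus sequence} is the sequence of arithmetic genera of the fibres of the $C_i$.
\end{defn}

By uniqueness, Frobenius quotients of open subsets glue. Hence, over a Noetherian base, being a tower curve is a local property on $C$.

\begin{prop}\label{regular}
Let $K$ be a field.
\begin{enumerate}[\rm(1)]
\item A regular curve $C$ over $K$ is a tower curve, and $C_i$ is the normalization of its $i$-th Frobenius pullback.
\item A tower curve $C$ over $K$ is regular at a closed point $P$ if and only if, for every $j\geq1$, the $p$-th power of a coordinate on $C_{j-1}$ at $P$ lies outside $\Ou_{C_j,P}^p+\m_{C_j,P}^2$.
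\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $C_i$ denote the normalized pullbacks. An extension $R'\subset R$ of local rings of $C_{i+1}$ and $C_i$ is a finite, purely inseparable extension of discrete valuation rings of degree $p$. If it is ramified, let $x$ be a uniformizer of $R$. Otherwise it is inert, and we let $x$ lift a generator of the residue extension. In both cases $R=\bigoplus_{l<p}R'x^l$ and $x^p\in R'$, and this spreads to a neighbourhood. The normalization of $C\otimes K^{1/p^\infty}$ is smooth and is defined over some $K^{1/p^n}$. Transporting it by the isomorphism $K^{1/p^n}\to K$, we see that $C_n$ is smooth.

(2) If $C$ is regular at $P$, so is every $C_j$, by flatness. Now let $R'$ be a discrete valuation ring and $f\in R'$. If the residue of $f$ is not a $p$-th power, then $R'[x]/(x^p-f)$ is regular. If $f=c^p+h$ with $h\in\m$, the ring is $R'[y]/(y^p-h)$, which is regular if and only if $h\notin\m^2$. The claim follows by descending induction from the smooth curve $C_n$.
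\end{proof}

\subsection{Equations and Jacobian ideals}

Let $C$ be a tower curve with $C_n$ smooth. Let $U_n=\spec B$ be an affine open subset of $C_n$, with preimages $U_j\subset C_j$, such that each $U_j$ has a coordinate $x_j$. Then $B$ is \'etale over the affine line with coordinate $x_n$. The function $x_{j-1}^p$ on $U_j$ is given by a unique polynomial $F_j\in B[x_{n-1},\ldots,x_j]$ of degree less than $p$ in each variable; in particular $F_n\in B$. For $U=U_0$ we get
\begin{equation}\label{pres}
\Ou(U)=B[x_{n-1},\ldots,x_0]\big/\big(x_{j-1}^p-F_j\ :\ 1\leq j\leq n\big).
\end{equation}
Write $\partial_l$ for the derivative with respect to $x_l$, where $\partial_n$ acts on the coefficients, and put
\[
s_j=\partial_jF_j\in\Ou(U_j).
\]
In the Jacobian matrix of \eqref{pres} the column of $x_0$ is zero, and the other columns form a triangular matrix with diagonal entries $-s_j$. Therefore
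\begin{equation}\label{jac}
J_C=(s_1\cdots s_n)\qquad\text{on }U.
\end{equation}
The fibres are generically smooth, so no $s_j$ vanishes identically on a fibre, and $J_C$ defines a relative Cartier divisor. Conversely, any equations \eqref{pres} in which the $s_j$ have this property define a tower curve.

If $S$ is the spectrum of an Artinian local ring, then $U$ can be chosen to contain any given finite set of closed points. Indeed, by Lemma \ref{quot}, a function congruent to a coordinate modulo $\m_P^2$ is a coordinate at $P$, and we can apply the Chinese remainder theorem.

The following converse to \eqref{jac} is a relative version of an argument of Lipman \cite{L}.

\begin{lemm}\label{lipman}
Let $C$ be a curve over a Noetherian scheme. If $J_C$ is invertible, then $C$ has a Frobenius quotient.
\end{lemm}

\begin{proof}
Locally, embed $C$ in $\A^M_S$, with coordinates $T_1,\ldots,T_M$. The ideal $J_C$ is locally generated by a single minor of size $M-1$, say by the Jacobian determinant $\Delta$ of equations $G_1,\ldots,G_{M-1}$ with respect to $T_2,\ldots,T_M$. For a polynomial $H$ put
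\[
D(H)=\Delta^{-1}\det\frac{\partial(H,G_1,\ldots,G_{M-1})}{\partial(T_1,\ldots,T_M)}.
\]
The cofactors of the first row lie in $J_C$, so $D(H)\in\Ou_C$. If $H$ vanishes on $C$, the determinant vanishes on $C^{\rm sm}$, hence on $C$. So $D$ is a derivation of $\Ou_C$ with $DT_1=1$, and Lemma \ref{quot} applies.
\end{proof}

\section{Local invariants at non-smooth points}\label{s3}

\subsection{Singularity degrees and genus sequences}

Let $X$ be a tower curve over $k$. Its normalization is purely inseparable over the smooth curve $X_n$, so $X$ is unibranch. For a closed point $P$, let $\delta(X,P)$ be the singularity degree, and let
\[
d(X,P)=1+\min\{\ord_P(dh)\ :\ h\in\Ou_{X,P}\},
\]
where the order is taken on the normalization. This is the differential degree of \cite{BMS}. Both numbers depend only on the completed local ring. Finally put $e_j(P)=\dim_k\Ou_{X_j,P}/(s_j)$. For regular curves, item (2) below is equivalent to the formula of \cite[Theorem 2.3]{BS}.

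\begin{prop}\label{num}
The following hold.
\begin{enumerate}[\rm(1)]
\item $e_j(P)=d(X_{j-1},P)-d(X_j,P)$. In particular $d(X,P)=1+\sum_je_j(P)$.
\item $2\delta(X,P)=\sum_j(p^j-1)\,e_j(P)$.
\item Each $e_j(P)$ is divisible by $r$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\ord_j$ be the order at $P$ on the normalization of $X_j$. In the field $k(X_j)$ we have $dh=(\partial h/\partial x_j)\,dx_j$. Hence $d(X_j,P)=1+\ord_j(dx_j)$ and $d(x_{j-1}^p)=s_j\,dx_j$. The map $h\mapsto h^p$ is an isomorphism $k(X_{j-1})\to k(X_j)$ that preserves $k$ and the place $P$, so it preserves orders of differentials. Thus $\ord_{j-1}(dx_{j-1})=\ord_j(s_j)+\ord_j(dx_j)$. Since $\ord_j(s_j)=e_j(P)$, this gives (1).

By adjunction for the complete intersection \eqref{pres}, the dualizing sheaf is generated by $dx_0/(s_1\cdots s_n)$. Such a generator has a pole of order $2\delta(X,P)$ on the normalization \cite{Ro}. As $\ord_0(s_j)=p^je_j(P)$, we obtain (2).

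If $p=2$, the square of $\partial/\partial x_j$ is zero. So $s_j$ lies in $\Ou_{X_{j+1},P}$, over which $\Ou_{X_j,P}$ is free of rank two. This gives (3).
\end{proof}

Suppose now that $X$ is complete, and write $\sum_Pe_j(P)=rm_j$. All the $X_i$ have the same geometric genus $\gb$. Applying (2) to $X_i$ we find
\begin{equation}\label{genus}
2(g_i-\gb)=r\sum_{j>i}(p^{j-i}-1)\,m_j\qquad(i\geq0),
\end{equation}
or equivalently
\begin{equation}\label{mj}
m_j=\frac{2\big((g_{j-1}-g_j)-p\,(g_j-g_{j+1})\big)}{r(p-1)}\qquad(j\geq1).
\end{equation}

\begin{defn}
An eventually constant sequence $\g$ of non-negative integers is \emph{admissible} if it satisfies \eqref{TS}; equivalently, if the numbers $m_j$ defined by \eqref{mj} are non-negative integers. We write $g$ for its first term and $\gb$ for its limit.
\end{defn}

So the genus sequence of a tower curve is admissible. By \eqref{genus}, giving an admissible sequence amounts to giving $\gb\geq0$ and arbitrary integers $m_j\geq0$, almost all zero.

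\subsection{The possible degrees and differential degrees}

In this subsection $K$ is separably closed and imperfect, and $P$ is a closed point of a regular curve $C$ over $K$. Let $R_i$ be the local ring of $C_i$ at the image $P_i$ of $P$, and let $\kappa_i$ be its residue field. Put $q_i=[\kappa_i:K]$, and let $d_i$ be the differential degree of $C_i\otimes\Kb$ at the unique point over $P_i$. For large $i$ the curve $C_i$ is smooth and $\kappa_{i+1}=K\kappa_i^p$, so eventually $d_i=q_i=1$. The extension $R_i|R_{i+1}$ is ramified if $q_i=q_{i+1}$ and inert if $q_i=pq_{i+1}$. If $\mu_i$ is the valuation of $s_i$ in $R_i$, then Proposition \ref{num} reads
\begin{equation}\label{mu}
d_{i-1}-d_i=\mu_iq_i,\qquad 2\delta(P)=\sum_{i\geq1}(p^i-1)\mu_iq_i,
\end{equation}
where $\delta(P)$ is the singularity degree over $\Kb$.

The divisibility in \eqref{mu} is in \cite[Subsection 3.2]{BMS}. Condition (b) below is in substance a lemma of Hilario and St\"ohr (see \cite[Section 3]{Hi}), and the examples in \cite[Section 4]{Hi} are built by root extractions like those in our proof.

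\begin{thm}\label{local}
Let $(d_i)_{i\geq0}$ and $(q_i)_{i\geq0}$ be sequences of positive integers, equal to $1$ for large $i$. They come from a closed point of a regular curve over $K$ if and only if, for every $i\geq1$, we have $q_{i-1}\in\{q_i,pq_i\}$, the number $\mu_i=(d_{i-1}-d_i)/q_i$ is a non-negative integer, and the following hold.
\begin{enumerate}[\rm(a)]
\item If $q_i=q_{i+1}$, then $\mu_i\not\equiv-1\pmod p$; if moreover $\mu_i>0$, then $q_{i-1}=pq_i$.
\item If $q_i=pq_{i+1}$ and $\mu_i=0$, then $q_{i-1}=pq_i$.
\item If $q_i=pq_{i+1}$, $\mu_i>0$ and $[K:K^p]=p$, then $q_{i-1}=q_i$.
\end{enumerate}
\end{thm}

\begin{proof}
Choose the coordinates as in the proof of Proposition \ref{regular}, and put $x=x_i$ and $f=x_{i-1}^p$. If $R_{i-1}|R_i$ is ramified, then $f$ is a uniformizer of $R_i$. If it is inert, then the residue $\bar f$ is not in $\kappa_i^p$. Write $f=\sum_{l<p}a_lx^l$ with $a_l\in R_{i+1}$, so that $s_i=\sum la_lx^{l-1}$.

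Suppose that $R_i|R_{i+1}$ is ramified. The non-zero terms of $s_i$ have valuations that are distinct modulo $p$, and none is congruent to $-1$. If $f$ is a uniformizer, then $a_1$ is a unit and $\mu_i=0$. This proves (a).

Suppose that $R_i|R_{i+1}$ is inert. Then $\mu_i>0$ if and only if $\bar a_l=0$ for all $l\geq1$, that is, $\bar f\in\kappa_{i+1}$. This holds when $f$ is a uniformizer, which proves (b). If $[K:K^p]=p$, then $[\kappa_i:\kappa_i^p]=p$ and so $\kappa_{i+1}=\kappa_i^p$, which proves (c).

For the converse, take $n$ with $d_i=q_i=1$ for $i\geq n$, and start from $R_n=K[x_n]_{(x_n)}$. Suppose that $R_i$ and its coordinate $x=x_i$ have been constructed. Let $\varpi$ be a uniformizer of $R_{i+1}$, and define $f\in R_i$ by the table
\[
\begin{array}{l|c|c}
 & q_{i-1}=q_i & q_{i-1}=pq_i\\ \hline
q_i=q_{i+1} & x & a+x^{\mu_i+1}\\
q_i=pq_{i+1},\ \mu_i=0 & \text{excluded by (b)} & x\\
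q_i=pq_{i+1},\ \mu_i>0 & \varpi+\varpi^{\mu_i}x & a+\varpi^{\mu_i}x
\end{array}
\]
Here $a\in R_{i+1}$ has residue outside $\kappa_i^p$. In the first row such an $a$ exists because $\kappa_{i+1}=\kappa_i$ is imperfect. In the last row it exists because, by (c), $[\kappa_i:\kappa_i^p]>p=[\kappa_i:\kappa_{i+1}]$.

In the left column $f$ is a uniformizer, and in the right column $\bar f\notin\kappa_i^p$. So $R_{i-1}=R_i[x_{i-1}]/(x_{i-1}^p-f)$ is a discrete valuation ring whose residue field has degree $q_{i-1}$. In all cases $\partial f/\partial x$ has valuation $\mu_i$; in the first row this uses (a). In particular $df\neq0$. Hence $R_{i-1}$ is a local ring of a regular curve over $K$, its Frobenius quotient is $R_i$, and its differential degree is $d_{i-1}$.
\end{proof}

\begin{cor}\label{pdeg}
Let $P$ be a non-smooth point of a regular curve over some separably closed field of characteristic $p$, and let $n$ be the least index such that $P_n$ is rational. Then some regular curve over $K$ has a point with the same singularity degree and the same $n$.
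\end{cor}

\begin{proof}
The sequences of $P$ satisfy (a) and (b). If they satisfy (c) for $K$, we are done. Otherwise let $i\geq1$ be the largest index with $q_i=pq_{i+1}$, $\mu_i>0$ and $q_{i-1}=pq_i$. We keep $q_l$ and $\mu_l$ for $l\geq i$; since $q_i>1$, this preserves $n$. If $i=1$, replace $q_0$ by $q_1$. If $i\geq2$, then $pq_i$ divides $q_l$ for $l<i$, so
\[
\sum_{1\leq l<i}(p^l-1)\mu_lq_l=(p-1)\,\mu\,q_i
\]
for some multiple $\mu\geq0$ of $p$. Redefine $q_l=q_i$ for $1\leq l<i$ and $q_0=pq_i$. Redefine also $\mu_l=0$ for $1<l<i$ and $\mu_1=\mu$. The new data satisfy (a), (b) and (c), and by \eqref{mu} they give the same singularity degree.
\end{proof}

\begin{Remark}\label{complete}
The Jacobian ideal and the numbers $d_i$, $q_i$ depend only on the $K$-algebra $\widehat R_0$. Indeed, the extension of the Jacobian ideal to $\widehat R_i$ is the first Fitting ideal of the module of continuous differentials. By \eqref{omega}, the continuous $K$-derivations of $\widehat R_i$ are the multiples of $\partial/\partial x_i$, so $\widehat R_{i+1}$ is their common kernel. Now \eqref{jac} determines the $\mu_i$.
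\end{Remark}

The value semigroup is a much wilder invariant. Up to scaling, every numerical semigroup occurs as an arbitrarily long initial segment.

\begin{exm}\label{semigroups}
Let $\Gamma=\langle b_1,\ldots,b_s\rangle$ be a numerical semigroup, let $q>1$ be a power of $p$ lying in $\Gamma$, and let $M>b_1$ be a multiple of $p$. Suppose that $a_1,\ldots,a_s\in K$ are $p$-independent, and consider the equations
\[
y_l^q=a_l+y_0^{b_l}+y_0^M\,y_{l-1}\qquad(1\leq l\leq s).
\]
They define a finite, flat, purely inseparable cover of the $y_0$-line. The Jacobian matrix with respect to $y_0,\ldots,y_{s-1}$ is triangular with non-zero diagonal, so the cover is a curve. Its fibre over $y_0=0$ is the spectrum of a field, hence a regular point. Over $\Kb$ the function field is $\Kb(t)$ with $t^{q^s}=y_0$. Put $Q=q^{s-1}$ and $u=t^Q$. Then $y_0=u^q$ and $y_l\equiv a_l^{1/q}+u^{b_l}$ modulo $u^M$. So the value semigroup of the singularity agrees with $Q\Gamma$ below $QM$.
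\end{exm}

\section{Deformations of tower curves}\label{s4}

Let $\Cur$ be the stack over $\Fp$ of complete curves of arithmetic genus $g$. It is algebraic and locally of finite type \cite{SP}. Its objects are, \'etale locally on the base, projective schemes, so we may argue with schemes.

\subsection{From local to global deformations}

The two lemmas of this subsection express the standard fact that curves have no local-to-global obstructions; compare \cite[Section 1]{DM}.

\begin{lemm}\label{glue}
Let $A'\to A$ be a surjection of Artinian local rings, $C$ a complete curve over $A$, and $U\subset C$ a non-empty affine open subset containing all non-smooth points. Every flat lifting $U'$ of $U$ over $A'$ extends to a complete curve over $A'$ lifting $C$.
\end{lemm}

\begin{proof}
Let $V$ be the complement in $C$ of a non-empty finite subset of $U$ containing the non-smooth points. It is affine and smooth, so it has a smooth lifting $V'$. Any two liftings of the smooth affine scheme $U\cap V$ are isomorphic, so $U'$ and $V'$ can be glued.
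\end{proof}

\begin{lemm}\label{alg}
Let $X$ be a complete curve over $k$ and $U\subset X$ a non-empty affine open subset containing all singular points. Let $\mathcal U$ be a flat affine scheme of finite type over $\Lambda=k[[\lambda_1,\ldots,\lambda_M]]$ with closed fibre $U$. Then there is a complete curve $\mathcal X$ over $\Lambda$, with closed fibre $X$, that agrees with $\mathcal U$ over $U$ modulo every power of $\m_\Lambda$. The singular points of the geometric generic fibre of $\mathcal X$ correspond, with isomorphic completed local rings, to those singular points of the geometric generic fibre of $\mathcal U$ that specialize to the closed fibre.
\end{lemm}

\begin{proof}
Lemma \ref{glue} gives compatible liftings of $X$ over the rings $\Lambda/\m_\Lambda^i$. An ample line bundle lifts because $H^2(X,\Ou_X)=0$, so Grothendieck's existence theorem gives a flat projective scheme $\mathcal X$. Its fibres are geometrically integral by \cite[12.2.4]{EGA}.

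For $N\geq1$, the subscheme $V(J_{\mathcal X}^N)$ is finite over $\Lambda$, and it agrees with $V(J_{\mathcal U}^N)$ modulo every power of $\m_\Lambda$. The latter scheme is affine of finite type, with finite closed fibre. As $\Lambda$ is henselian, it is the disjoint union of a finite $\Lambda$-scheme and a scheme with empty closed fibre. As $\Lambda$ is complete, its finite part is isomorphic to $V(J_{\mathcal X}^N)$, compatibly in $N$. Now pass to the geometric generic fibres and take the limit over $N$.
\end{proof}

\subsection{The stack of tower curves}

Fix an admissible sequence $\g$, and an index $n$ with $m_j=0$ for $j>n$.

\begin{prop}\label{rep}
The complete tower curves with genus sequence $\g$ form a locally closed substack $\Rg$ of $\Cur$.
\end{prop}

\begin{proof}
Let $C$ be a complete curve over a Noetherian scheme $S$. We must find a locally closed subscheme through which a morphism $T\to S$ factors if and only if $C_T$ is a tower curve with genus sequence $\g$. If $C_T$ is such a curve, then by \eqref{jac} the Jacobian ideal of its $i$-th quotient defines a relative Cartier divisor of degree $N_i=r\sum_{j>i}p^{j-i}m_j$.

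The scheme $\Sigma=V(J_C)$ is finite over $S$. The condition that $\Sigma_T$ be locally free of rank $N_0$ over $T$ is represented by a locally closed subscheme of $S$. The further condition that $\Sigma_T$ be a relative Cartier divisor is represented by an open subscheme $S_1$ of it. By Lemma \ref{lipman}, the curve $C_{S_1}$ has a Frobenius quotient $C_1$. By Lemma \ref{quot}, its pullback to any $S_1$-scheme is the unique Frobenius quotient there. Repeat the construction with $C_1$ and $N_1$, and so on, to obtain $C_n$ over $S_n$. The required subscheme is the open part of $S_n$ where $C_n$ is smooth and the genera of $C_0,\ldots,C_n$ are $g_0,\ldots,g_n$.
\end{proof}

\begin{thm}\label{smooth}
The stack $\Rg$ and the total space of its universal curve are smooth over $\Fp$.
\end{thm}

\begin{proof}
We check the lifting criterion for a surjection $A'\to A$ of Artinian local rings. Let $C\in\Rg(A)$, and choose a presentation \eqref{pres} on an open subset $U$ containing all non-smooth points. Lift $B$ to an \'etale $A'[x_n]$-algebra $B'$, and lift the $F_j$ arbitrarily to $F_j'\in B'[x_{n-1},\ldots,x_j]$. The new equations define a tower curve $U'$ lifting $U$. By Lemma \ref{glue} it extends to a lifting of $C$. This lifting is smooth outside $U'$, so it is a tower curve.

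For the universal curve we must also lift a section $\sigma$, which we may assume to lie in $U$. Lift the homomorphism $B\to A$ given by $\sigma$ to $B'\to A'$, and lift the values $x_j(\sigma)$, for $j<n$, to elements $\xi_j\in A'$. The constant $\xi_{j-1}^p-F_j'(\xi)$ lies in the kernel of $A'\to A$. After adding it to $F_j'$ for every $j$, the point $\xi$ is a section of $U'$.
\end{proof}

\begin{thm}\label{dim}
The stack $\Rg$ has dimension $g+2\gb-3$ at every point.
\end{thm}

\begin{proof}
Let $X\in\Rg(k)$, let $\Theta$ be its tangent sheaf, and put $e=r\sum_jm_j$. Since $\Rg$ is smooth, its dimension at $X$ is $\dim\mathcal T-h^0(\Theta)$, where $\mathcal T$ is the space of first-order deformations of $X$ in $\Rg$.

Choose a presentation \eqref{pres} on an open subset $U$ containing all singular points. The space $T^1(U)$ of first-order deformations of $U$ is the cokernel of
\[
\Phi\colon\Ou(U)^n\to\Ou(U)^n,\qquad \Phi(a_1,\ldots,a_n)_j=s_ja_j+\sum_{l>j}(\partial_lF_j)\,a_l .
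\]
The first-order deformations of $X$ map onto $T^1(U)$, with kernel $H^1(X,\Theta)$. Such a deformation is a tower curve if and only if its restriction to $U$ is.

If a deformation of $U$ over $k[\varepsilon]$ is a tower curve, then its quotients are deformations of the $U_j$, and any liftings of the $x_j$ to them are coordinates. Its $n$-th quotient is \'etale over the $x_n$-line, so it is $\spec B[\varepsilon]$. The deformation is therefore given by polynomials $F_j+\varepsilon H_j$ with $H_j\in B[x_{n-1},\ldots,x_j]$. Conversely, all such polynomials give tower curves. Hence the classes of tower curves form the image in $T^1(U)$ of
\[
E=\Ou(U_1)\oplus\cdots\oplus\Ou(U_n)\subset\Ou(U)^n .
\]

Clearly $\Phi(E)\subset E$. We claim that $\Phi^{-1}(E)=E$. Suppose that $\Phi(a)\in E$ and that $a_l\in\Ou(U_l)$ for all $l>j$. Then $s_ja_j\in\Ou(U_j)$. Since $\Ou(U)/\Ou(U_j)$ is a free $\Ou(U_j)$-module, this forces $a_j\in\Ou(U_j)$, and the claim follows by descending induction. So the image of $E$ is $E/\Phi(E)$. The map $\Phi|_E$ is triangular with injective diagonal entries, whence
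\[
\dim_kE/\Phi(E)=\sum_j\dim_k\Ou(U_j)/(s_j)=e .
\]
Thus $\dim\mathcal T=h^1(\Theta)+e$, and the dimension of $\Rg$ at $X$ is $e-\chi(\Theta)$.

By \eqref{omega}, the sheaf $\Theta$ is invertible, generated by $\partial/\partial x_0$. On the normalization this vector field has a pole of order $d(X,P)-1$ at $P$. So $\deg\Theta=2-2\gb+e$ by Proposition \ref{num}, and Riemann--Roch gives
\[
e-\chi(\Theta)=e-(2-2\gb+e+1-g)=g+2\gb-3.\qedhere
\]
\end{proof}

\subsection{Tower curves with simple singularities}

By Proposition \ref{num}, a singular point of a tower curve has differential degree at least $r+1$.

\begin{defn}
A singular point $P$ of a tower curve $X$ over $k$ is \emph{simple} if $d(X,P)=r+1$. In this case exactly one of the $e_j(P)$ is non-zero, and it equals $r$. We call this $j$ the \emph{level} of $P$, so that $2\delta(X,P)=r(p^j-1)$. We write $\Rg^\circ$ for the locus in $\Rg$ of curves whose geometric singularities are all simple.
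\end{defn}

A curve in $\Rg^\circ(k)$ has exactly $m_j$ singular points of level $j$.

\begin{prop}\label{morse}
The locus $\Rg^\circ$ is open and dense in $\Rg$.
\end{prop}

\begin{proof}
Consider a family in $\Rg$. For odd $p$ regard $s_j$ as a function on $C_j$, and for $p=2$ as a function on $C_{j+1}$. By \eqref{jac} and faithful flatness, the ideal it generates there does not depend on the coordinates. It defines a divisor $D_j$, finite and flat of degree $m_j$ over the base. A fibre lies in $\Rg^\circ$ if and only if the $D_j$ are \'etale and pairwise disjoint on it. These conditions are open.

For density, let $X\in\Rg(k)$ and choose a presentation \eqref{pres} on an open subset $U$ containing all singular points. Over $\Lambda=k[[a_1,b_1,\ldots,a_n,b_n]]$ define $\mathcal U$ by replacing $F_j$ with
\[
F_j^*=\begin{cases}F_j+a_jx_j+\tfrac12 b_jx_j^2&\text{if $p$ is odd,}\\ F_j+a_jx_j+b_jx_jx_{j+1}&\text{if $p=2$,}\end{cases}
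\]
where $x_{n+1}=x_n^2$ in the second case. Let $\mathcal X$ be the curve given by Lemma \ref{alg}. It is a tower curve modulo every power of $\m_\Lambda$. By Proposition \ref{rep} it therefore lies in $\Rg(\Lambda)$. The differential degree depends only on the completed local ring, so it suffices to show that the geometric generic fibre $U^*$ of $\mathcal U$ is a tower curve with simple singularities.

We argue by descending induction on $j$. Suppose that the equations with index greater than $j$ define a tower curve $U_j^*$. It is defined over the algebraic closure $k_j$ of $k(a_l,b_l:l>j)$. For odd $p$ put $V=U_j^*$ and $u=x_j$; for $p=2$ put $V=U_{j+1}^*$ and $u=x_{j+1}$. Then
\[
s_j^*=\partial_jF_j^*=h+a_j,\qquad\text{where } h=\partial_jF_j+b_ju .
\]
Here $\partial_jF_j$ and $u$ are functions on $V$ defined over $k_j$, and $du\neq0$. As $b_j$ is transcendental over $k_j$, we have $dh\neq0$. In particular $s_j^*\neq0$, so $U_{j-1}^*$ is a tower curve.

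The singular points of $U_j^*$ and the zeros of $dh$ on the smooth locus of $V$ are finite in number, so they are algebraic over $k_j(b_j)$. At such a point $h$ cannot take the transcendental value $-a_j$. Hence every zero $P$ of $s_j^*$ is a smooth point of $U_j^*$ and a simple zero on $V$. This means that $e_j(P)=r$ and $e_l(P)=0$ for $l>j$. Given a singular point of $U^*$, apply this to the least $j$ with $e_j(P)>0$ to see that it is simple.
\end{proof}

Next we construct curves with simple singularities. Let $\mathcal Y$ be a smooth complete curve over a $k$-scheme $T$ of finite type, let $\sigma$ be a section, and let $q=p^j$ with $j\geq1$. Let $z$ be a function on a neighbourhood $W$ of $\sigma$ such that the zero divisor of $dz$ on $W$ is $r\sigma$. Denote by $W^{(q)}$ and $z^{(q)}$ the pullbacks under the $j$-th power of the Frobenius of $T$. The equation $x^q=z^{(q)}$ over $W^{(q)}$ defines a tower curve $W^z$. It has coordinates $x_l=x^{p^l}$ for $l<j$. We have $s_l=1$ for $l<j$, while $s_j$ is an equation of the zero divisor of $dz^{(q)}$.

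The relative Frobenius and the function $z$ give a finite bijective morphism $W\to W^z$. It is an isomorphism away from $\sigma$, because $z$ is \'etale there. Gluing $W^z$ to $\mathcal Y\setminus\sigma$, we get a complete tower curve over $T$. Its geometric fibres are normalized by those of $\mathcal Y$, and each has one singular point, simple of level $j$, with local ring $\Ou^q[z]$, where $\Ou$ is the local ring of the normalization. We call this operation \emph{pinching}. It can be performed along several disjoint sections at once.

\begin{lemm}\label{pinch}
Every $X\in\Rg^\circ(k)$ is obtained from its normalization by pinching.
\end{lemm}

\begin{proof}
Let $P$ be a singular point of level $j$, let $\Ou$ be the local ring of the normalization at $P$, and put $q=p^j$. The curve $X_j$ is smooth at $P$, so $\Ou_{X_j,P}=\Ou^q$. For $1\leq l<j$ the element $s_l$ is a unit at $P$, so by Lemma \ref{quot} we may take successively $x_l=x_{l-1}^p$. Hence $\Ou_{X,P}=\Ou^q[x_0]$, and $\ord_P(dx_0)=r$.
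\end{proof}

\begin{thm}\label{irr}
The stack $\Rg$ is non-empty and geometrically irreducible.
\end{thm}

\begin{proof}
Put $m=\sum m_j$, and assign levels to the indices $1,\ldots,m$ so that each $j$ occurs $m_j$ times. Let $(Y;P_1,\ldots,P_m)$ be a smooth complete curve of genus $\gb$ over $k$ with distinct marked points. Choose functions $z_a$ with $\ord_{P_a}(dz_a)=r$, for instance the $(r+1)$-st powers of local parameters. By \eqref{genus}, pinching gives a point of $\Rg^\circ$, so $\Rg$ is non-empty. As $\Rg$ is smooth, it remains to show that $\Rg\otimes k$ is connected. By Proposition \ref{morse} and Lemma \ref{pinch}, every connected component contains a point of the kind just described.

The component does not depend on the $z_a$. Indeed, given a second choice $z_a'$, the differentials of the functions $(1-\lambda)z_a+\lambda z_a'$ have order exactly $r$ for all $\lambda$ in an open subset of $\A^1$ containing $0$ and $1$. Pinching over this subset connects the two curves.

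So we have a map from smooth $m$-pointed curves of genus $\gb$ to the set of components. It is locally constant in families: locally on the base we can pinch using the $(r+1)$-st powers of local equations of the sections. The stack of such pointed curves is connected, by \cite{DM} for $\gb\geq2$ and for elementary reasons for $\gb\leq1$. Hence the map is constant.
\end{proof}

\section{Regular curves with prescribed non-smooth points}\label{s5}

In this section $K$ is separably closed and imperfect. By a \emph{germ} we mean the local ring of a regular curve over $K$ at a closed point. If $R$ is a germ, then $R\otimes\Kb$ is the local ring of a unibranch point of a curve over $\Kb$.

\begin{lemm}\label{det}
Let $R$ be a germ with Jacobian ideal $\m^c$, and let $N\geq2c+2$. If $R'$ is a germ such that $R/\m^N\simeq R'/\m'^N$ as $K$-algebras, then $\widehat R\simeq\widehat{R'}$ as $K$-algebras.
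\end{lemm}

\begin{proof}
Since $R$ is regular, it is a localization of some $K[T_1,\ldots,T_M]/(G_1,\ldots,G_{M-1})$, and some maximal minor of the Jacobian matrix has valuation $c$. Lift the images of the $T_l$ in $R'/\m'^N$ to a point $\tau\in R'^M$. Then $G(\tau)\equiv0$ modulo $\m'^N$, and the minor has valuation $c$ at $\tau$. By Newton's lemma \cite[III, \S4.5]{Bo}, the equations have a solution in $\widehat{R'}$ congruent to $\tau$ modulo $\m'^{N-c}$. It defines a local $K$-homomorphism $\widehat R\to\widehat{R'}$ that is surjective modulo $\m'^2$, hence surjective. A surjection between discrete valuation rings is an isomorphism.
\end{proof}

\begin{thm}\label{approx}
Let $R^{(1)},\ldots,R^{(s)}$ be non-smooth germs. Let $X$ be a complete curve of arithmetic genus $g$ over $\Kb$ with exactly $s$ singular points, whose completed local rings are isomorphic to the completions of the $R^{(a)}\otimes\Kb$. Then every open neighbourhood of $X$ in $\Cur\otimes K$ contains a regular curve over $K$ with exactly $s$ non-smooth points, whose completed local rings are $K$-isomorphic to the $\widehat R^{(a)}$.
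\end{thm}

\begin{proof}
Take $N$ large enough for Lemma \ref{det} to apply to all the germs, and put
\[
Z=\coprod_a\spec R^{(a)}/\m^N,\qquad Z_0=\coprod_a\spec R^{(a)}/\m .
\]
Let $\mathcal H$ be the stack over $K$ whose objects over $T$ are pairs $(C,\iota)$, where $C\in\Cur(T)$ has fibres that are local complete intersections and $\iota\colon Z_T\to C$ is a closed immersion. As $Z$ is finite over $K$, this stack is algebraic and locally of finite type.

We claim that $\mathcal H$ is smooth over $K$. Let $A'\to A$ be a surjection of Artinian local $K$-algebras, and let $(C,\iota)\in\mathcal H(A)$. Some affine open subset $U$ of $C$, containing the image of $\iota$ and all non-smooth points, is cut out in a principal open subset of $\A^M_A$ by polynomials $G_1,\ldots,G_{M-1}$. Lift $Z_A\to\A^M_A$ to a morphism $Z_{A'}\to\A^M_{A'}$, which is again a closed immersion. Since $Z_{A'}$ is flat over $A'$, its ideal maps onto the ideal of $Z_A$. So the $G_l$ lift to polynomials vanishing on $Z_{A'}$. They form a regular sequence on the closed fibre, hence define a flat lifting of $U$ containing $Z_{A'}$. Lemma \ref{glue} now proves the claim.

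Let $\ell$ be the sum of the $K$-codimensions of the Jacobian ideals of the germs. Let $\mathcal H'\subset\mathcal H$ be defined by three conditions on the fibres: the curve lies in the given neighbourhood; the base change of $Z_0$ is a Cartier divisor on it; and $V(J_C)$ has degree at most $\ell$. All three conditions are open. The curve $X$ is a local complete intersection, because the $R^{(a)}\otimes\Kb$ are. The given isomorphisms provide a closed immersion $Z_{\Kb}\to X$ that makes $X$ a point of $\mathcal H'$. Thus $\mathcal H'$ is smooth and non-empty. Since $K$ is separably closed, it has a $K$-point $(C,\iota)$.

Let $P_1,\ldots,P_s$ be the points of $\iota(Z_0)$. They are Cartier divisors, so the rings $\Ou_{C,P_a}$ are germs. The immersion $\iota$ identifies their quotients of length $N$ with the $R^{(a)}/\m^N$. By Lemma \ref{det}, their completions are the $\widehat R^{(a)}$. By Remark \ref{complete}, the points $P_a$ already contribute $\ell$ to the degree of $V(J_C)$. So $C$ is smooth at all other points, and in particular it is regular.
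\end{proof}

\begin{cor}[Local-global principle]\label{lg}
Given non-smooth germs $R^{(1)},\ldots,R^{(s)}$ and an integer $\gb\geq0$, there is a complete regular curve over $K$ of geometric genus $\gb$ with exactly $s$ non-smooth points, whose completed local rings are the $\widehat R^{(a)}$.
\end{cor}

\begin{proof}
Take a smooth complete curve $Y$ of genus $\gb$ over $\Kb$ with distinct points $Q_1,\ldots,Q_s$. The completion of $R^{(a)}\otimes\Kb$ is a subalgebra of finite codimension in $\Kb[[t]]\simeq\widehat\Ou_{Y,Q_a}$. Replace each $\Ou_{Y,Q_a}$ by its intersection with this subalgebra. This gives a curve $X$ to which Theorem \ref{approx} applies.
\end{proof}

Together with Theorem \ref{local} and Remark \ref{complete}, this determines all combinations of geometric genus, degrees and differential degrees on complete regular curves over $K$. It also answers the questions in \cite{Hi}.

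\begin{cor}\label{hil}
Let $P$ be a purely inseparable non-smooth point of a regular curve over any field of characteristic $p$, and let $n$ be the least index such that $P_n$ is rational. For every $\gb\geq0$ there is a complete regular curve over $K$ of geometric genus $\gb$ with a single non-smooth point, which has the same singularity degree as $P$ and the same $n$. In particular, the sharp bounds of \cite{Hi} are attained by such curves, even when $[K:K^p]=p$.
\end{cor}

\begin{proof}
As $P$ is purely inseparable, passing to the separable closure of its ground field changes neither $\delta(P)$ nor the degrees of the $P_i$. Now apply Corollary \ref{pdeg}, Corollary \ref{lg} and Remark \ref{complete}.
\end{proof}

\section{The parameter space of regular curves of arbitrary genus}\label{s6}

\subsection{The families and their general members}

\begin{thm}\label{main}
Let $\g$ be an admissible sequence, and let $m_j$ be given by \eqref{mj}.
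\begin{enumerate}[\rm(1)]
\item The locally closed substack $\Rg$ of $\Cur$ is non-empty, smooth and geometrically irreducible over $\Fp$, of dimension $g+2\gb-3$. Its universal curve has smooth total space.
\item Over any field $K$ of characteristic $p$, the complete regular curves with genus sequence $\g$ are the $K$-points of $\Rg$ that satisfy the criterion of Proposition \ref{regular}(2).
\item If $K$ is separably closed and imperfect, these curves are Zariski dense in $\Rg\otimes K$.
\item Over a dense open substack of $\Rg$, the singularities of the geometric fibres are unibranch double points, of which exactly $m_j$ have singularity degree $r(p^j-1)/2$ for each $j\geq1$, and there are no others. For odd $p$ these are the cusps $y^2=x^{p^j}$.
\end{enumerate}
\end{thm}

\begin{proof}
Item (1) collects Proposition \ref{rep} and Theorems \ref{smooth}, \ref{dim} and \ref{irr}. Item (2) is Proposition \ref{regular}.

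(3) By Proposition \ref{morse}, it suffices to show that each $X\in\Rg^\circ(\Kb)$ lies in the closure of the regular curves. By Lemma \ref{pinch}, $X$ is obtained by pinching its normalization. At each singular point, of level $j$, put $q=p^j$ and fix a local parameter $t$ on the normalization. We may assume that the pinching function is a polynomial
\[
z=c_2t^2+\cdots+c_Mt^M,\qquad c_{r+1}\neq0 .
\]
Indeed, after subtracting a constant, a long enough truncation $z'$ of $z$ differs from $z$ by an element of the conductor. So $\Ou^q[z']\subset\Ou^q[z]$, and the two rings are equal because they have the same singularity degree.

Letting all coefficients vary, subject to $c_{r+1}\neq0$ at each point, we get a family in $\Rg^\circ$ over an open subset of an affine space. The members with coefficients in $K$ are dense in it, so we may assume that all $c_i$ lie in $K$. The completed local ring of $X$ is then $\Kb[[y]][x]/(x^q-\varphi(y))$, where $\varphi=\sum c_i^qy^i\in K[y]$. Choose $\alpha\in K\setminus K^p$. As $\varphi'\neq0$, the equation
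\[
x^q=\varphi(y)+\alpha
\]
defines a curve over $K$. Its fibre over $y=0$ is the spectrum of a field, so the local ring there is a germ. Over $\Kb$ this germ has the given singularity.

By Theorem \ref{approx}, every neighbourhood of $X$ contains a regular curve over $K$ with the same arithmetic genus and the same geometric singularities as $X$. It is a tower curve. Its singularities have the same differential degrees and singularity degrees as those of $X$, so they are simple of the same levels. By \eqref{genus} its genus sequence is $\g$.

(4) On $\Rg^\circ$ the completed local rings at the singular points are the planar rings $k[[t^q,z]]$, with $z$ as above, and their number and singularity degrees are as stated. If $p$ is odd, then $c_2\neq0$. So the point is a unibranch double point with $2\delta=q-1$, that is, the cusp $y^2=x^q$. Let $p=2$. For a planar singularity, multiplicity at least three means $\dim\Ou_P/\m_P^3\geq6$, which is a closed condition on the universal curve. So the curves with only double points form an open substack of $\Rg^\circ$. It is non-empty, as we see by pinching with $z=t^2+t^3$, and hence dense.
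\end{proof}

\begin{cor}\label{components}
Let $k$ be an algebraically closed field of characteristic $p$.
\begin{enumerate}[\rm(1)]
\item A sequence is the genus sequence of a complete regular curve in characteristic $p$ if and only if it is admissible. In that case it is the genus sequence of the generic fibre of a fibration of a smooth projective surface over $k$.
\item The closure in $\Cur$ of the locus of regular curves of geometric genus $\gb$ has pure dimension $g+2\gb-3$. Its irreducible components correspond bijectively to the solutions of
\[
2(g-\gb)=r\sum_{j\geq1}m_j\,(p^j-1)
\]
in non-negative integers $m_j$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Apply Theorem \ref{main}(3) to the separable closure of $k(t)$. The resulting curve descends to a regular curve over a finite extension of $k(t)$, and a regular projective model of it is the required surface.

(2) The closure is the union of the closures of the finitely many $\Rg$ with the given $g$ and $\gb$. These stacks are pairwise disjoint, locally closed and irreducible, and have the same dimension. So their closures are the distinct components. By \eqref{genus} they correspond to the solutions of the equation.
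\end{proof}

\subsection{The locus of all non-smooth regular curves}

\begin{thm}\label{onecusp}
Suppose that $2g\geq r(p-1)$. The closure in $\Cur$ of the locus of non-smooth regular curves is geometrically irreducible, of dimension $3g-3-r(p-1)$. Its general member has a single singularity, which is $y^2=x^p$ for odd $p$ and $y^2=x^3$ for $p=2$.
\end{thm}

\begin{proof}
Let $\g'$ be the admissible sequence with first term $g$, $m_1=1$ and $m_j=0$ for $j>1$. By Theorem \ref{main}, the stack $\mathcal R_{\g'}$ has the stated dimension and general member. It suffices to show that its closure contains a general $X\in\Rg(k)$, for every non-constant admissible $\g$ with first term $g$.

The singularities of $X$ are planar. So some affine neighbourhood $U$ of all of them is defined by one equation $G$ in a smooth affine surface $W$. Put $e=p$ for odd $p$ and $e=3$ for $p=2$, and fix a singular point $P$. By Theorem \ref{main}(4), there is $y\in\Ou(W)$ of order one at $P$ such that $G$ lies in the ideal $I=(y^2)+\m_P^e$. Choose generators $H_1,\ldots,H_M$ of $I$ whose span maps onto $\Ou_{W,Q}/\m_Q^2$ for every $Q\neq P$. For this it is enough to multiply a set of generators by $1$ and by algebra generators of $\Ou(W)$.

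By a dimension count, the geometric generic member of the family $G+\sum\lambda_iH_i=0$ is smooth away from $P$. At $P$ its equation lies in $I$ and involves both $y^2$ and $x^e$, where $x,y$ are local parameters. So it has the singularity $k[[t^2,t^e]]$. Lemma \ref{alg} now shows that $X$ is a specialization of a complete curve $X'$ with this single singularity.

Let $A$ be the singular local ring of $X'$ and $\Ou$ its normalization. The conductor has order $e-1\leq p$, so $\Ou^p\subset A$. Take $z\in A$ of order $r+1$. Then $\Ou^p[z]\subset A$, and both rings have singularity degree $r(p-1)/2$. Hence $X'$ is obtained by pinching at one point with level one, and it lies in $\mathcal R_{\g'}$.
\end{proof}

\begin{exm}
For $g=3$ the families of non-smooth regular curves are the following. Each sequence is written until it becomes constant.
\[
\begin{array}{c|c|c|l}
p&\g&\dim\Rg&\text{singularities of the general member}\\ \hline
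7&(3,0)&0&y^2=x^7\\
5&(3,1)&2&y^2=x^5\\
2,\,3&(3,2)&4&\text{one ordinary cusp}\\
2,\,3&(3,1)&2&\text{two ordinary cusps}\\
2,\,3&(3,0)&0&\text{three ordinary cusps}\\
2&(3,1,0)&0&\text{one double point with }\delta=3
\end{array}
\]
These are dimensions of stacks, so automorphism groups of positive dimension count negatively. The last line contains the quartics of \cite{HS2}. The curves of \cite{BMS} are the non-hyperelliptic regular members for $p=3$ and $\g=(3,1)$. The largest of the three families found there has three parameters, modulo a one-dimensional group, in agreement with the table.
\end{exm}

\end{document}
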